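\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[breaklinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{A sharp criterion for nonlocality in large Gaussian quantum networks by generalized quasiprobability functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasiprobability and pseudospin tests for networks of continuous-variable (CV) systems give only sufficient conditions for nonlocality. In a star network they succeed only if some source violates the CHSH inequality by itself. We derive a nonlinear Bell-type inequality that is free of this limitation. It holds in any dimension, admits unbounded outcomes, and allows the tested parties to share sources in pairs. We prove that it is violated whenever sufficiently many such parties steer a common node through multimode Gaussian states, and we bound their number explicitly. The test uses two homodyne settings per party and one generalized quasiprobability measurement at the common node, with any parameter $s\leq0$. The criterion is optimal: for identical Gaussian sources that send one mode to each outer party, some star network is nonlocal with two inputs per outer party if and only if the source is Gaussian steerable towards the centre. For symmetric squeezed thermal states $\rho(v,v,r)$ the exact condition is $\cosh2r>v$. We extend the sufficient condition to all states that satisfy Reid's EPR criterion, and to hidden variables shared by all parties. For lossy EPR states and $m$ inputs, the exact transmissivity threshold is $1/m$.
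\end{abstract}

\maketitle

\section{Introduction}

Bell nonlocality is the failure of local hidden variables to explain the statistics of separated measurements \cite{Bell,Review}. In a network, each source carries its own hidden variable and different sources are independent \cite{BGP,NetReview}. The resulting {\it network nonlocality} is detected by nonlinear Bell-type inequalities. These are known for star networks \cite{Star} and for networks with independent parties \cite{Luo}, and a general construction for binary outcomes has appeared recently \cite{Jia}.

In continuous-variable (CV) systems the natural sources are Gaussian states. Their Wigner functions are positive, so at least one measurement in a Bell test has to be non-Gaussian. A convenient family of such measurements comes from quasiprobability functions \cite{BW,LJJ}. Yan, Hou, Qi and He \cite{Yan} brought this family to networks. They extended the inequality of Ref.~\cite{Luo} to countably many bounded outcomes and maximized it numerically over displacements, a method they call the supremum strategy. For a star network of squeezed thermal states $\rho(1.2,1.2,r)$ they found violations for $r\geq0.55$, and only with the parameter $s=-1$. Chakrabarty, Kundu and Majumdar \cite{CKM} optimized the same star inequality over pseudospin measurements.

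These works leave three issues. First, they do not locate the threshold of nonlocality for mixed sources. Second, their star inequality gains nothing from the size of the network, because it cannot be violated unless a single source violates the CHSH inequality (Proposition 4.2 below). Third, they need a non-Gaussian measurement at every node.

Large networks are known to activate the nonlocality of noisy states in finite dimensions \cite{Sen,CASA}. The closest general result is due to Pl\'avala, G\"uhne and Quintino \cite{PGQ}: all incompatible qubit measurements lead to Bell nonlocality for sufficiently many parties. They leave open both the state required and a bound on the number of parties. Distillable states have also been shown to be Bell nonlocal when two parties hold many copies \cite{Multi}. This does not apply to a star network, where an outer party holds one copy. For Gaussian states, extendibility makes Gaussian steering {\it necessary} for nonlocality when a single-mode party has two inputs \cite{TDS,Lami,Chak}.

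In the present paper we prove that, in large networks, Gaussian steering is also {\it sufficient}. To our knowledge this converse is new. The physical starting point is due to Walschaers, Treps and Parigi \cite{WT,WPT}, who showed that Gaussian steering allows Wigner negativity to be prepared at a distance. Such negativity is not in itself a violation of locality. Our contribution is to show that, if the negative mode is spread over many parties, source independence forces the hidden variables to reproduce its quasiprobability function as a true probability distribution.

The paper proceeds as follows. Section II states the inequality. Section III introduces the measurements and proves violation in general networks. Section IV gives the exact criterion for star networks. Section V treats tree-shaped networks and networks of arbitrary depth, and Section VI treats lossy networks with more inputs. Section VII discusses what remains open. The proofs are collected in the appendices.

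\section{A nonlinear Bell-type inequality for networks with weakly independent parties}

Let $\Xi(y,z)$ be a network with $y$ parties and $z$ sources, in systems of any dimension. Its {\it depth} is the largest number of parties reached by one source. A correlation is {\it network local} if
\begin{equation}
P(\mathbf a|\mathbf x)=\int\prod_{l=1}^z d\mu_l(\lambda_l)\prod_{j=1}^yP(a_j|x_j,\Lambda_j),\tag{2.1}
\end{equation}
where $\Lambda_j$ lists the variables $\lambda_l$ of the sources that reach party $j$. We call the parties $A_1,\dots,A_k$ {\it weakly independent} if no source reaches three of them. This includes the independent parties of Refs.~\cite{Luo,Yan}, no two of which share a source. It also includes every set of parties in a network of depth 2.

Let $A_j$ have two measurements $M_{j,0},M_{j,1}$ with real outcomes and finite fourth moments. Fix one input for each remaining party, and let $C\in[-1,1]$ be any function of their outcomes. For $\xi=(\xi_0,\xi_1)^\T\in\mathbb R^2$ define
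\begin{equation}
\mathcal I(\xi)=\Big\langle C\prod_{j=1}^k\Big[1+\frac{i}{\sqrt k}(\xi_0M_{j,0}+\xi_1M_{j,1})\Big]\Big\rangle,\tag{2.2}
\end{equation}
and let $\mathcal J(\xi)$ be the same expression with $C=1$. After the product is expanded, each term contains at most one measurement of each party. Hence $\mathcal I$ and $\mathcal J$ are polynomials whose coefficients are given by observed correlators. Put
$$
\sigma_x=\frac1k\sum_{j}\langle M_{j,x}^2\rangle,\qquad
\Sigma_\theta=\begin{pmatrix}\sigma_0&\theta\\ \theta&\sigma_1\end{pmatrix},\qquad
L=\max_j\big(\langle M_{j,0}^4\rangle^{1/2}+\langle M_{j,1}^4\rangle^{1/2}\big).
$$

{\bf Theorem 2.1.} {\it Suppose that $A_1,\dots,A_k$ are weakly independent. Every network local correlation satisfies, for all $\tau>0$,}
\begin{equation}
\mathcal B_\tau:=\min_{\theta^2\leq\sigma_0\sigma_1}\frac{\tau}{2\pi}\int_{\mathbb R^2}[\mathcal I(\xi)-\mathcal J(\xi)]\,e^{-\frac12\xi^\T(\Sigma_\theta+\tau I)\xi}\,d\xi
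\;\leq\;\sqrt{\frac8k}\,\Big[\frac L\tau+\sqrt\pi\Big(\frac L\tau\Big)^{3/2}\Big].\tag{2.3}
\end{equation}

The proof is in Appendix A.

The integral is real, since $\xi\mapsto-\xi$ conjugates the integrand. The idea of the proof is simple. A local model assigns values $a_{j,0},a_{j,1}$ to both measurements of $A_j$, and thus defines a vector $Z=k^{-1/2}\sum_j(a_{j,0},a_{j,1})^\T$. The products $a_{j,0}a_{j,1}$ cannot be observed, but weak independence makes their average nearly constant. At this constant $\theta$, the expression minimized in (2.3) is close to $-\E[(1-C)e^{-|Z|^2/2\tau}]$, which cannot be positive.

\section{A general approach to detect network nonlocality by the quasiprobability function of a collective mode}

\subsection{Gaussian states and steering}

We use the quadratures $\hat q=\hat a+\hat a^\dagger$ and $\hat p=-i(\hat a-\hat a^\dagger)$, and remove mean values by local displacements. A Gaussian state with quadrature vector $\bm R$ and covariance matrix $\Gamma$ then satisfies $\Tr(\rho e^{i\zeta^\T\bm R})=e^{-\zeta^\T\Gamma\zeta/2}$. The vacuum has $\Gamma=I$.

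For an $(n_1+n_2)$-mode Gaussian state $\rho$ of $A$ and $B$, write
$$
\Gamma=\begin{pmatrix}\Gamma_A&\Gamma_{AB}\\ \Gamma_{BA}&\Gamma_B\end{pmatrix},\qquad
\Gamma_{B|A}=\Gamma_B-\Gamma_{BA}\Gamma_A^{-1}\Gamma_{AB}>0 .
$$
Let $\nu=\nu(\rho)$ be the smallest symplectic eigenvalue of $\Gamma_{B|A}$. Party $A$ can steer $B$ by Gaussian measurements exactly when $\nu<1$ \cite{WJD}.

By Williamson's theorem, $B$ has a mode with canonical quadratures $R=(R_0,R_1)^\T=T\bm R_B$ such that $T\Gamma_{B|A}T^\T=\nu I$. After a phase rotation of this mode we also have $T\Gamma_{BA}\Gamma_A^{-1}\Gamma_{AB}T^\T={\rm diag}(\kappa_0,\kappa_1)$ with $\kappa_x\geq0$. Define two observables of $A$ by
\begin{equation}
(M_0,M_1)^\T=T\Gamma_{BA}\Gamma_A^{-1}\bm R_A .\tag{3.1}
\end{equation}
Each is a real linear combination of quadratures, and is measured by homodyne detection of the individual modes of $A$. By construction,
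\begin{equation}
\langle M_x^2\rangle=\kappa_x,\qquad \langle M_xR_{x'}\rangle=\kappa_x\delta_{xx'},\qquad \Gamma_R={\rm diag}(\kappa_0+\nu,\kappa_1+\nu),\tag{3.2}
\end{equation}
where $\Gamma_R$ is the covariance matrix of $R$. In particular, $\langle(R_x-M_x)^2\rangle=\nu$.

\subsection{The generalized quasiprobability measurement}

For one mode and $s\leq0$, let $\hat\Pi(\alpha;s)=D(\alpha)\big(\frac{s+1}{s-1}\big)^{\hat n}D(\alpha)^\dagger$, where $D(\alpha)$ is the displacement operator and $\hat n=\hat a^\dagger\hat a$. Its spectrum lies in $[-1,1]$, and $\frac{2}{\pi(1-s)}\langle\hat\Pi(\alpha;s)\rangle$ is the generalized quasiprobability function \cite{CG}. For $s<0$,
\begin{equation}
\hat\Pi(0;s)=\frac{1-s}{2\pi}\int_{\mathbb R^2}e^{s|\zeta|^2/2}\,e^{i(\zeta_0\hat q+\zeta_1\hat p)}\,d\zeta ,\tag{3.3}
\end{equation}
because both sides have expectation $e^{-2|\alpha|^2/(1-s)}$ in every coherent state $|\alpha\rangle$. For $s\leq-1$, $\hat\Pi(0;s)$ is the no-click effect of an on--off detector of efficiency $2/(1-s)$. Since (2.2) is linear in $C$, the no-click indicator can then be used in place of this observable.

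\subsection{The collective strategy}

A party $B$ is a {\it hub} for the parties $A_1,\dots,A_k$ if there are distinct sources $S_1,\dots,S_k$ such that $S_j$ reaches both $A_j$ and $B$. Let $\rho_j$ be the state of $S_j$ reduced to these two parties. All other subsystems are ignored, so the rest of the network may be in any state.

The {\it collective strategy} is as follows. Party $A_j$ measures one of the observables (3.1) of $\rho_j$. The hub combines the corresponding modes $R^{(j)}$ on a balanced multiport and measures
\begin{equation}
C_s=\hat\Pi(0;s)\quad\text{on the mode}\quad \frac1{\sqrt k}\sum_{j=1}^kR^{(j)} .\tag{3.4}
\end{equation}
The hub has no input, and (3.4) is the only non-Gaussian measurement in the network. Our main result is the following.

{\bf Theorem 3.1.} {\it Let $B$ be a hub for weakly independent parties $A_1,\dots,A_k$ in any network. Suppose that the $\rho_j$ are multimode Gaussian states, not necessarily equal, whose parameters in (3.2) satisfy $\nu_j\leq1-\delta$ and $\kappa_{j,x}\leq\kappa$, with $\delta>0$. Let $s\leq0$. If
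\begin{equation}
k\geq5\times10^5\,(1-s)^2\,\kappa^5\,\delta^{-7},\tag{3.5}
\end{equation}
then the collective strategy violates (2.3) with $\tau=\delta/2$. In particular, the network is network nonlocal.}

The proof is in Appendix B. If no explicit bound on $k$ is wanted, the sources need not be Gaussian.

{\bf Theorem 3.2.} {\it Let $\rho$ be any state of $A$ and $B$, where $B$ contains a mode $R$ with zero means and finite second moments. Let $M_0,M_1$ be observables of $A$ with zero means and finite fourth moments such that
\begin{equation}
\Delta:=\langle(R_0-M_0)^2\rangle+\langle(R_1-M_1)^2\rangle<2 .\tag{3.6}
\end{equation}
For every $s<0$ there is $k_0$ with the following property. If $k\geq k_0$ weakly independent parties have a hub with $\rho_j=\rho$ for all $j$, then the measurements $M_0,M_1$ and $C_s$ give a network nonlocal correlation.}

The proof is in Appendix C.

Condition (3.6) is Reid's criterion for the EPR paradox \cite{Reid}. Its usual product form reduces to (3.6) on squeezing the mode $R$ and rescaling $M_0,M_1$. Thus the two measurements of an EPR experiment become those of a network Bell test when enough parties perform them.

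{\bf Remark 3.3.} The outer parties can also use the quasiprobability observables of Ref.~\cite{Yan} on each mode. For $s<0$ and $s\neq-1$, the outcome of $\hat\Pi(\alpha;s)$ determines $\hat n_\alpha=(\hat a-\alpha)^\dagger(\hat a-\alpha)$. If $M_x=\sum_g(\beta_g^*\hat a_g+\beta_g\hat a_g^\dagger)$ and $\alpha_g=-t\beta_g$, then
$$
\frac1t\sum_g\big(\hat n_{\alpha_g}-\langle\hat n_{\alpha_g}\rangle\big)=M_x+\frac1t\sum_g\big(\hat n_g-\langle\hat n_g\rangle\big).
$$
For a Gaussian state with $\nu<1$, these observables satisfy (3.6) once $t$ is large.

\section{Witnessing nonlocality in star networks of CV systems}

Let $\mathcal S_k(\rho)$ be the star network in which each of $k$ outer parties shares one copy of $\rho$ with the hub. Here the collective strategy reaches the exact threshold.

{\bf Theorem 4.1.} {\it Let $\rho$ be a Gaussian state with $n_1$ modes at the outer party and $n_2$ modes at the hub. The following are equivalent:

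(i) $\nu(\rho)<1$;

(ii) for every $s\leq0$, the collective strategy violates (2.3) in $\mathcal S_k(\rho)$ for all sufficiently large $k$;

(iii) some $\mathcal S_k(\rho)$ is network nonlocal with Gaussian measurements at the outer parties.

\noindent If $n_1=1$, they are also equivalent to:

(iv) some $\mathcal S_k(\rho)$ is network nonlocal with two arbitrary measurements at each outer party.

\noindent In (iii) and (iv) the hub may use any number of arbitrary measurements.}

So for $n_1=1$, no other inequality and no other measurements can detect more states in the two-input scenario of Refs.~\cite{Yan,CKM}. Those works use
\begin{equation}
\Big|\Big\langle C_0\prod_{j=1}^k\frac{M_{j,0}+M_{j,1}}2\Big\rangle\Big|^{1/k}+\Big|\Big\langle C_1\prod_{j=1}^k\frac{M_{j,0}-M_{j,1}}2\Big\rangle\Big|^{1/k}\leq1,\tag{4.1}
\end{equation}
where $C_0,C_1$ are two observables of the hub and all outcomes lie in $[-1,1]$. The next observation limits its reach. Analogues for qubits are given in Refs.~\cite{Gisin,Andreoli}.

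{\bf Proposition 4.2.} {\it If no source of a star network can violate the CHSH inequality, then (4.1) holds for all measurements, including entangled measurements at the hub.}

Both statements are proved in Appendix D.

{\bf Example 4.3.} {\it Squeezed thermal states.} The state $\rho(v_1,v_2,r)$ has $\Gamma_A=aI$, $\Gamma_B=bI$ and $\Gamma_{AB}={\rm diag}(c,-c)$, with $a=v_1\cosh^2r+v_2\sinh^2r$ and $ab-c^2=v_1v_2$. Hence $\nu=v_1v_2/a$, and some star network is nonlocal with two inputs per outer party if and only if
\begin{equation}
v_1\cosh^2r+v_2\sinh^2r>v_1v_2 .\tag{4.2}
\end{equation}
For $v_1=v_2=v$ this reads $\cosh2r>v$. The state is entangled exactly when $e^{2r}>v$, so at every temperature the two thresholds differ by less than $\frac12\ln2$ in $r$. For $v=1.2$ the exact threshold is $r=\frac12{\rm arcosh}(1.2)\approx0.311$, and it is reached with every $s\leq0$. The supremum strategy needs $r\geq0.55$ for five outer parties \cite{Yan}. By Mahler's inequality, as used in Appendix D, its optimal value for identical sources does not depend on $k$.

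{\bf Example 4.4.} {\it EPR states with loss in both arms.} Send an EPR state with squeezing $r>0$ through pure-loss channels of transmissivity $\eta_A$ to the outer party and $\eta_B>0$ to the hub. With $t=\cosh2r-1$ we have $a=1+\eta_At$, $b=1+\eta_Bt$ and $c^2=\eta_A\eta_Bt(t+2)$. Therefore
$$
1-\nu=\frac{\eta_B\,t\,(2\eta_A-1)}{1+\eta_At}.
$$
The exact condition is $\eta_A>1/2$, however large the loss towards the hub is. If $\eta_B\leq1/2$, a balanced beam splitter gives a two-copy extension of the hub's mode, so a single source cannot violate the CHSH inequality \cite{TDS}. Thus for $\eta_B\leq1/2<\eta_A$ no measurements violate (4.1) for any $k$, whereas (2.3) is violated for large $k$.

\section{Witnessing nonlocality in tree-shaped and general networks of CV systems}

Theorems 3.1 and 3.2 assume weak independence. If the hub is given an input, the assumption can be removed.

{\bf Theorem 5.1.} {\it Let $\rho$ satisfy the hypotheses of Theorem 3.2, as every Gaussian state with $\nu(\rho)<1$ does. Then for some $N$, the network $\mathcal S_N(\rho)$ with two inputs per outer party gives a correlation that has no local model even if one hidden variable is shared by all parties. Consequently every network, of any depth, that has a hub for $N$ parties with $\rho_j=\rho$ is network nonlocal.}

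The proof is in Appendix E. The input of the hub only specifies which modes are combined on each of several multiports.

{\bf Example 5.2.} In an $f$-forked tree-shaped network, the root is a hub for its $f$ children, who are independent. If the children steer the root as in Theorem 3.1 and $k=f$ satisfies (3.5), the network is network nonlocal for any number of layers.

{\bf Example 5.3.} Suppose that every pair among $y$ parties shares one bipartite source. No two parties are independent, so the inequality of Refs.~\cite{Luo,Yan} applies only with $k=1$. Any $y-1$ parties are weakly independent, and Theorem 3.1 applies with $k=y-1$.

{\bf Remark 5.4.} We do not compare with the thresholds reported in Ref.~\cite{Yan} for trees, cycles and chains of more than three parties. Their derivation, starting from Eq.~(B1) there, replaces $O_0\otimes O_0'+O_1\otimes O_1'$ by $(O_0+O_1)\otimes(O_0'+O_1')$ at a party with two sources. The resulting expressions are not valid witnesses. For a six-party chain of vacuum states, with $s=-1$ and zero displacements, Theorem 4.1 of Ref.~\cite{Yan} gives $\mathcal I_s=2^5/2^3>1$. The general inequality and the star inequality of that paper are unaffected.

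\section{Witnessing nonlocality in lossy networks with more inputs}

The restriction to two inputs in Theorem 4.1(iv) is essential. To see this, give each outer party $m\geq2$ inputs with outcomes $n_{j,x}\in\{0,1\}$, $x=1,\dots,m$. For $0<\epsilon<1$ put $g_j=\sum_x\epsilon^{-x}n_{j,x}$.

{\bf Theorem 6.1.} {\it Conditioned on any outcome of the hub with positive probability, every network local correlation satisfies
\begin{equation}
\sum_{i\neq j}\big(\langle g_ig_j\rangle-\langle g_i\rangle\langle g_j\rangle\big)+\frac{1+\epsilon}{1-\epsilon}\sum_{j}\sum_{x=1}^m\epsilon^{-2x}\langle n_{j,x}\rangle\geq0 .\tag{6.1}
\end{equation}
Let $\rho$ be the state of Example 4.4 with $\eta_A=\eta$ and $\eta_B=1$. If $\eta>1/m$, then for small $\epsilon$ and large $k$, the measurements $n_{j,x}=I-\hat\Pi(\epsilon^x;-1)$ and one projection at the hub violate (6.1) in $\mathcal S_k(\rho)$. If $\eta\leq1/m$, every $\mathcal S_k(\rho)$ is network local for all measurements with $m$ inputs per outer party.}

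The proof is in Appendix F.

The value $1/m$ is the familiar loss threshold for steering and measurement incompatibility \cite{SC,Mehboudi,Ravee}, and Ref.~\cite{PGQ} converts qubit incompatibility into nonlocality without an explicit construction. Theorem 6.1 supplies an explicit inequality, of the two-body type introduced in Ref.~\cite{Tura}, and explicit measurements, for every $r>0$.

\section{Conclusion and discussion}

We have shown that Gaussian steering of one node by many neighbours implies network nonlocality. A single generalized quasiprobability measurement reveals it, for any $s\leq0$ and hence for any nonzero efficiency of the photodetector. For star networks of unrestricted size whose outer parties have one mode and two inputs, the condition is also necessary. The numerical search of the supremum strategy is then replaced by the exact criterion $\nu(\rho)<1$.

These results concern large networks. We have not optimized (3.5), and it gives $k$ of order $10^{11}$ for $\rho(1.2,1.2,0.5)$ and $s=-1$. It shows that the required size is polynomial in $\kappa$ and $1/\delta$, but it is not a design for an experiment. For small stars, and for chains and cycles, which have no node of high degree, we do not improve on the known inequalities.

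Two thresholds remain open: that of thermal sources with three or more inputs, and that of multimode outer parties with two non-Gaussian measurements. It would also be useful to find the smallest network in which the collective strategy succeeds.

\section*{Appendix A: Proof of Theorem 2.1}

Take a model (2.1). Give each party a private source that holds its local randomness. The outcomes $a_{j,0},a_{j,1}$ of $A_j$ and the quantity $C$ are then functions of independent random variables, and each of these variables enters the outcomes of at most two of $A_1,\dots,A_k$. For functions $F_j$ of $(a_{j,0},a_{j,1})$ this gives
\begin{equation}
\E\prod_j|F_j|\leq\prod_j(\E F_j^2)^{1/2},\qquad {\rm Var}\Big(\sum_jF_j\Big)\leq2\sum_j{\rm Var}(F_j).\tag{A1}
\end{equation}
The first is Finner's inequality \cite{Finner}, which was applied to networks in Ref.~\cite{Renou}. It shows in particular that the correlators in (2.2) exist. For the second, use the orthogonal Hoeffding decomposition $F_j-\E F_j=\sum_{U\neq\emptyset}F_j^U$ over sets $U$ of variables \cite{ES}. For each $U$ at most two of the $F_j^U$ are nonzero, so $\E(\sum_jF_j^U)^2\leq2\sum_j\E(F_j^U)^2$. Now sum over $U$.

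Put $\theta=k^{-1}\sum_j\E(a_{j,0}a_{j,1})$, so that $\theta^2\leq\sigma_0\sigma_1$ by the Cauchy--Schwarz inequality. With $Z=k^{-1/2}\sum_j(a_{j,0},a_{j,1})^\T$, define $\chi(\xi)=\E[(1-C)e^{i\xi^\T Z}]$. Since $0\leq1-C\leq2$,
\begin{equation}
|\chi|\leq2,\qquad \frac{\tau}{2\pi}\int\chi(\xi)e^{-\tau|\xi|^2/2}d\xi=\E\big[(1-C)e^{-|Z|^2/2\tau}\big]\geq0 .\tag{A2}
\end{equation}

{\bf Lemma A.1.} {\it For all $\xi\in\mathbb R^2$,}
\begin{equation}
\Big|e^{-\xi^\T\Sigma_\theta\xi/2}[\mathcal J(\xi)-\mathcal I(\xi)]-\chi(\xi)\Big|\leq\frac{2}{\sqrt k}\Big(\frac{L|\xi|^2}{\sqrt2}+\frac23L^{3/2}|\xi|^3\Big).\tag{A3}
\end{equation}

{\it Proof.} Let $X_j=(\xi_0a_{j,0}+\xi_1a_{j,1})/\sqrt k$ and $v=\sum_j\E X_j^2=\xi^\T\Sigma_\theta\xi$. Then $\mathcal J-\mathcal I=\E[(1-C)\prod_j(1+iX_j)]$. From $X_j^2\leq|\xi|^2(a_{j,0}^2+a_{j,1}^2)/k$ we get $(\E X_j^4)^{1/2}\leq L|\xi|^2/k$, and so
\begin{equation}
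\sum_j\E X_j^4\leq\frac{L^2|\xi|^4}{k},\qquad \mu:=\sum_j\E|X_j|^3\leq\frac{L^{3/2}|\xi|^3}{\sqrt k}.\tag{A4}
\end{equation}
We compare $\prod_j(1+iX_j)$ with an exponential, as in McLeish's proof of the central limit theorem \cite{McLeish}:
$$
e^{-v/2}\prod_j(1+iX_j)=e^{i\xi^\T Z}e^{Y+i\Phi},\qquad
Y=\frac12\sum_j\ln(1+X_j^2)-\frac v2,\qquad \Phi=\sum_j(\arctan X_j-X_j).
$$
The left side of (A3) is therefore at most $2\E|e^{Y+i\Phi}-1|\leq2(\E|e^Y-1|+\E|\Phi|)$. Since $|\arctan x-x|\leq|x|^3/3$, we have $\E|\Phi|\leq\mu/3$.

By the first inequality in (A1), $\E e^Y\leq e^{-v/2}\prod_j(1+\E X_j^2)^{1/2}\leq1$. Writing $x_+=\max\{x,0\}$, we obtain
$$
\E|e^Y-1|=\E(e^Y-1)+2\E(1-e^Y)_+\leq\E(-2Y)_+ .
$$
Moreover, $x^2-\ln(1+x^2)=\int_0^{|x|}\frac{2t^3}{1+t^2}dt\leq|x|^3/3$. The variable $v-\sum_jX_j^2$ has mean zero, so the second inequality in (A1) and (A4) give
$$
\E(-2Y)_+\leq\frac12\E\Big|v-\sum_jX_j^2\Big|+\frac\mu3\leq\frac{L|\xi|^2}{\sqrt{2k}}+\frac\mu3 .
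$$
Adding the bound on $\E|\Phi|$ proves (A3).\hfill$\Box$

Now integrate (A3) against the probability density $\frac\tau{2\pi}e^{-\tau|\xi|^2/2}$. Under this density, $|\xi|^2$ has mean $2/\tau$ and $|\xi|^3$ has mean $3\sqrt{\pi/2}\,\tau^{-3/2}$. By (A2), the expression minimized in (2.3), evaluated at the $\theta$ of the model, is at most
$$
\frac2{\sqrt k}\Big[\sqrt2\,\frac L\tau+\sqrt{2\pi}\Big(\frac L\tau\Big)^{3/2}\Big].
$$
This is the right side of (2.3).\hfill$\Box$

\section*{Appendix B: Proof of Theorem 3.1}

The $M_{j,x}$ are centred Gaussian variables, independent for different $j$. Hence $\mathcal J\equiv1$, $\sigma_x=k^{-1}\sum_j\kappa_{j,x}\leq\kappa$ and $L\leq2\sqrt3\,\kappa$. Put
$$
\bar\nu=\frac1k\sum_j\nu_j,\quad w_x=\sigma_x+\bar\nu-s,\quad p=\frac{1-s}{\sqrt{w_0w_1}},\quad \tau=\frac\delta2,\quad u=\frac\kappa\tau,\quad \varepsilon=\frac{\tau}{1-s}<1 .
$$
The uncertainty relation for $\Gamma_R$ in (3.2) gives $\kappa+\nu_j\geq1$. Thus $\kappa\geq\delta$ and $u\geq2$. Condition (3.5) is equivalent to
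\begin{equation}
\sqrt k\geq62.5\,u^{5/2}/\varepsilon .\tag{B1}
\end{equation}

{\it Step 1: the polynomial $\mathcal I$.} The observables $M_{j,x}$ and $\zeta^\T R^{(j)}$ commute and are jointly Gaussian. By (3.2),
$$
\Big\langle e^{i\zeta^\T R^{(j)}/\sqrt k}\Big[1+\frac i{\sqrt k}\sum_x\xi_xM_{j,x}\Big]\Big\rangle=(1-y_j)\exp\Big[-\frac1{2k}\sum_x(\kappa_{j,x}+\nu_j)\zeta_x^2\Big],\qquad y_j=\frac1k\sum_x\kappa_{j,x}\xi_x\zeta_x .
$$
Take the product over $j$, use (3.3), and change $\zeta$ to $-\zeta$. This yields
\begin{equation}
\mathcal I(\xi)=p\,\E_\zeta\prod_j(1+y_j),\tag{B2}
\end{equation}
where $\zeta_0,\zeta_1$ are independent centred Gaussian variables with variances $1/w_0,1/w_1$. The formula extends to $s=0$, since $C_s$ is bounded and strongly continuous in $s$. It shows that $\mathcal I$ is a polynomial in $\xi_0^2$ and $\xi_1^2$ with nonnegative coefficients.

{\it Step 2: a lower bound on $\mathcal I$.} Let $y=\sum_jy_j$. In the power series $e^y(1-\frac12\sum_jy_j^2)$, the coefficient of $\prod_jy_j^{n_j}$ is $[1-\sum_j\binom{n_j}2]/\prod_jn_j!$. It equals $1$ if all $n_j\leq1$ and is nonpositive otherwise. The $y_j$ are centred Gaussian variables with nonnegative covariances, so all their joint moments are nonnegative by Wick's formula. Therefore
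$$
\E_\zeta\prod_j(1+y_j)\geq\E_\zeta\Big[e^y\Big(1-\frac12\sum_jy_j^2\Big)\Big]=e^{\E_\zeta y^2/2}\Big(1-\frac12\sum_j\big[\E_\zeta y_j^2+(\E_\zeta y_jy)^2\big]\Big).
$$
Here $\E_\zeta y^2=\sum_xd_x\xi_x^2$ with $d_x=\sigma_x^2/w_x\leq\sigma_x\leq\kappa$. From $\sum_j\kappa_{j,x}^2\leq k\kappa\sigma_x$ we get $\sum_j\E_\zeta y_j^2\leq\kappa|\xi|^2/k$. The Cauchy--Schwarz inequality for $\E_\zeta y_jy$ now gives
\begin{equation}
\mathcal I(\xi)\geq p\,e^{(d_0\xi_0^2+d_1\xi_1^2)/2}\Big(1-\frac{\kappa|\xi|^2+\kappa^2|\xi|^4}{2k}\Big).\tag{B3}
\end{equation}

{\it Step 3: the case $\theta=0$.} Let $\E_\xi$ be the expectation over independent centred Gaussian variables $\xi_x$ with variances $1/(\sigma_x+\tau)$. Since $\sigma_x-\sigma_x^2/(\sigma_x+\tau)\leq\tau$ and $\bar\nu\leq1-2\tau$,
$$
\E_\xi\big[p\,e^{(d_0\xi_0^2+d_1\xi_1^2)/2}\big]=(1-s)\prod_x\Big(w_x-\frac{\sigma_x^2}{\sigma_x+\tau}\Big)^{-1/2}\geq\frac{1-s}{\bar\nu+\tau-s}\geq\frac1{1-\varepsilon}.
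$$
Weighting by this exponential changes the variances to $1/(\sigma_x+\tau-d_x)\leq1/\tau$. Under the weighted law, the means of $|\xi|^2$ and $|\xi|^4$ are at most $2/\tau$ and $8/\tau^2$. By (B1), $(u+4u^2)/k\leq\varepsilon/100$. Hence (B3) gives
\begin{equation}
\E_\xi\mathcal I-1\geq\frac{1-\varepsilon/100}{1-\varepsilon}-1\geq0.99\,\varepsilon .\tag{B4}
\end{equation}

{\it Step 4: arbitrary $\theta$.} Since $\mathcal I$ is even in $\xi_1$, the expression minimized in (2.3) equals
$$
\frac{\tau}{\sqrt{(\sigma_0+\tau)(\sigma_1+\tau)}}\;\E_\xi\big[(\mathcal I-1)\cosh(\theta\xi_0\xi_1)\big].
$$
The expectation is finite because $\theta^2\leq\sigma_0\sigma_1$. Both $\mathcal I$ and $\cosh(\theta\xi_0\xi_1)$ are power series in $\xi_0^2,\xi_1^2$ with nonnegative coefficients, and $\E_\xi\xi_x^{2a+2b}\geq\E_\xi\xi_x^{2a}\,\E_\xi\xi_x^{2b}$. Together with (B4), this gives
$$
\E_\xi\big[(\mathcal I-1)\cosh(\theta\xi_0\xi_1)\big]\geq(\E_\xi\mathcal I-1)\,\E_\xi\cosh(\theta\xi_0\xi_1)\geq0.99\,\varepsilon .
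$$
Consequently $\mathcal B_\tau\geq0.99\,\varepsilon/(1+u)\geq0.66\,\varepsilon/u$. On the other hand, by $u\geq2$ and (B1), the right side of (2.3) is at most
$$
\sqrt{\frac8k}\,\big[2\sqrt3\,u+\sqrt\pi\,(2\sqrt3\,u)^{3/2}\big]\leq\frac{40\,u^{3/2}}{\sqrt k}\leq0.64\,\frac\varepsilon u .
$$
So (2.3) is violated.\hfill$\Box$

\section*{Appendix C: Proof of Theorem 3.2}

Here $\mathcal J\equiv1$, and $\sigma_0,\sigma_1,L$ do not depend on $k$. Let $K_{xx'}=\langle M_xR_{x'}\rangle$, let $\Gamma_R$ be the covariance matrix of $R$, and put $W=\Gamma_R-sI>0$. By (3.3), the polynomial (2.2) for $k$ parties is
$$
\mathcal I_k(\xi)=\frac{1-s}{2\pi}\int e^{s|\zeta|^2/2}\,\varphi_k(\zeta)^k\,d\zeta,\qquad
\varphi_k(\zeta)=\Big\langle e^{i\zeta^\T R/\sqrt k}\Big[1+\frac i{\sqrt k}\sum_x\xi_xM_x\Big]\Big\rangle .
$$
The commuting observables $M_x$ and $\zeta^\T R$ have zero means and finite second moments. Therefore
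$$
\varphi_k=1-\frac1k\Big(\frac12\zeta^\T\Gamma_R\zeta+\xi^\T K\zeta\Big)+o(1/k).
$$
From $\langle M_x\rangle=0$ and $|e^{it}-1|\leq|t|$ we also get $|\varphi_k|\leq1+c|\xi||\zeta|/k$ for a constant $c$. As $s<0$, dominated convergence gives
$$
\lim_{k\to\infty}\mathcal I_k(\xi)=p\,e^{\xi^\T D\xi/2},\qquad p=\frac{1-s}{\sqrt{\det W}},\qquad D=KW^{-1}K^\T .
$$

Suppose that, for infinitely many $k$, some network as in the theorem has a local model. Pass to a subsequence along which the numbers $\theta$ of these models converge, and let $\Sigma$ be the limit of $\Sigma_\theta$. By Lemma A.1, their functions $\chi$ converge pointwise to
$$
\chi_\infty(\xi)=e^{-\xi^\T\Sigma\xi/2}-p\,e^{-\xi^\T(\Sigma-D)\xi/2}.
$$
By (A2) and dominated convergence, $|\chi_\infty|\leq2$ and $\int\chi_\infty e^{-\tau|\xi|^2/2}d\xi\geq0$ for all $\tau>0$. The first fact implies $\Sigma-D\geq0$. With $S=\Sigma+\tau I$, the second implies $p^2\det S\leq\det(S-D)$.

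The block matrix $\left(\begin{smallmatrix}S&K\\K^\T&W\end{smallmatrix}\right)$ is positive definite, because $W>0$ and $S-D>0$. Computing its determinant from each of its two Schur complements, we find
$$
(1-s)^2=p^2\det W\leq\det(W-K^\T S^{-1}K).
$$
Since $(K-S)^\T S^{-1}(K-S)\geq0$,
$$
0<W-K^\T S^{-1}K\leq W-K-K^\T+S .
$$
The last matrix has trace $\Delta-2s+2\tau$. The inequality of arithmetic and geometric means gives $1-s\leq\Delta/2-s+\tau$. Letting $\tau\to0$ yields $\Delta\geq2$, contrary to (3.6).\hfill$\Box$

\section*{Appendix D: Proofs of Theorem 4.1 and Proposition 4.2}

We need the network form of an argument of Ref.~\cite{TDS}. A state $\rho$ is {\it $m$-extendible on $A$} if there is a state $\tilde\rho$ of $A^{(1)}\cdots A^{(m)}B$ whose marginal on each $A^{(x)}B$ is $\rho$.

{\bf Lemma D.1.} {\it If $\rho$ is $m$-extendible on $A$, then every correlation in $\mathcal S_k(\rho)$ with $m$ inputs per outer party is network local.}

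{\it Proof.} In the $j$th factor of $\tilde\rho^{\otimes k}$, perform the $x$th measurement of $A_j$ on $A^{(x)}$, for all $x$. Let $\lambda_j$ be the list of outcomes. The $\lambda_j$ are independent, and their law does not depend on the measurement of the hub. Let $A_j$ output the entry of $\lambda_j$ selected by its input. Let the hub sample from the conditional law of its outcome given $\lambda_1,\dots,\lambda_k$. This model has the form (2.1) and reproduces the correlation.\hfill$\Box$

{\it Proof of Theorem 4.1.} Theorem 3.1 gives (i)$\Rightarrow$(ii), and (ii) implies both (iii) and (iv). It remains to exclude (iii) and (iv) when $\nu\geq1$. In that case $\Gamma_{B|A}\geq i\Omega_B$, where $\Omega_B$ is the symplectic form of $B$. Equivalently, $\Gamma\geq0_A\oplus i\Omega_B$.

For (iii) we use the hidden-state model of Ref.~\cite{WJD}. The Wigner function of $\rho$ factorizes as $W_A(z_A)W(z_B|z_A)$. The second factor has covariance matrix $\Gamma_{B|A}$, so it is the Wigner function of a quantum state $\rho_{z_A}$ of $B$. Let source $j$ draw $\lambda_j$ from $W_A$. A Gaussian measurement has a nonnegative Wigner representation, which serves as the response function of $A_j$. Let the hub respond with the Born probabilities of $\bigotimes_j\rho_{\lambda_j}$. This is a network local model, so (iii) fails.

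For (iv) we use Theorem 2 of Ref.~\cite{Lami}: if $A$ has one mode, a Gaussian state is 2-extendible on $A$ if and only if $\Gamma\geq0_A\oplus i\Omega_B$. By Lemma D.1, (iv) fails.\hfill$\Box$

{\it Proof of Proposition 4.2.} Put $\omega_j^\pm=\frac12\Tr_{A_j}[(M_{j,0}\pm M_{j,1})\rho_j]$. The two correlators in (4.1) are $\Tr[C_0\bigotimes_j\omega_j^+]$ and $\Tr[C_1\bigotimes_j\omega_j^-]$. By multiplicativity of the trace norm and Mahler's inequality, the left side of (4.1) is at most
$$
\prod_j\|\omega_j^+\|_1^{1/k}+\prod_j\|\omega_j^-\|_1^{1/k}\leq\prod_j\big(\|\omega_j^+\|_1+\|\omega_j^-\|_1\big)^{1/k}.
$$
The $j$th bracket is half the CHSH value of $\rho_j$ for the observables $M_{j,0},M_{j,1}$ and ${\rm sgn}(\omega_j^\pm)$. By assumption it is at most $1$.\hfill$\Box$

\section*{Appendix E: Proof of Theorem 5.1}

The argument is of de Finetti type, like the convergence proof for the inflation technique \cite{NW}. Approximate each $M_x$ in mean square by a centred function of $M_x$ with finitely many values, so closely that (3.6) still holds. Theorem 3.2 with $s=-1$ gives $k$ and a network nonlocal correlation $P(c,\mathbf a|\mathbf x)$ in $\mathcal S_k(\rho)$, where $c\in\{0,1\}$. Regard $P$ as a vector with $d<\infty$ entries.

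A deterministic strategy $\omega$ of an outer party assigns an outcome to each input. The network local correlations are those of the form
\begin{equation}
\sum_{\omega_1,\dots,\omega_k}q(c|\omega_1,\dots,\omega_k)\prod_{j=1}^k\mu_j(\omega_j)\,[\omega_j(x_j)=a_j],\tag{E1}
\end{equation}
where $[\cdot]$ is the indicator function. They form a compact set, so $P$ has positive distance from it.

Now take $N=nk$ outer parties. The input of the hub is a permutation $\pi$ of them, which divides them into $n$ ordered blocks of length $k$. The hub measures (3.4) on each block and outputs $(c_1,\dots,c_n)$. Suppose that this correlation has a local model with a shared variable $\lambda$. We may take the model to be deterministic, with strategies $\omega_j(\lambda)$ and outputs $c_b(\pi,\lambda)$. Define
$$
F_b(c,\mathbf a|\mathbf x)=[c_b=c]\prod_{j=1}^k[\omega_{\pi((b-1)k+j)}(x_j)=a_j].
$$
For fixed $\pi,c,\mathbf a,\mathbf x$, the indicators $F_1,\dots,F_n$ can be observed in the same run. The quantum prediction makes them independent, each with mean $P(c,\mathbf a|\mathbf x)$. Hence $\E_\lambda\|n^{-1}\sum_bF_b-P\|_2^2\leq d/n$ for every $\pi$. Average over uniformly random $\pi$ and apply Jensen's inequality. It follows that for some value of $\lambda$,
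$$
\|P_\lambda-P\|_2^2\leq d/n,\qquad P_\lambda:=\E_\pi\frac1n\sum_bF_b .
$$

Fix this $\lambda$, and choose $\pi$ and $b$ uniformly at random. Block $b$ is then a sample of $k$ parties without replacement. Let $q(c|\omega_1,\dots,\omega_k)$ be the conditional law of $c_b$ given the strategies in this sample, defined arbitrarily on strategies that do not occur. If the sample is instead drawn with replacement, with the same $q$, we obtain a correlation of the form (E1), where each $\mu_j$ is the empirical distribution of the $N$ strategies. This changes each entry of $P_\lambda$ by at most $\binom k2/N\leq k/n$. So $P$ is within distance $\sqrt{d/n}+k\sqrt d/n$ of the set (E1), which is impossible for large $n$.

Finally, a model (2.1) for any network that contains these parties restricts to a local model with the shared variable $(\lambda_1,\dots,\lambda_z)$. This proves the last assertion.\hfill$\Box$

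\section*{Appendix F: Proof of Theorem 6.1}

In a local model all $n_{j,x}$ have a joint distribution, also after conditioning on the outcome of the hub. Since $n_{j,x}n_{j,x'}\leq n_{j,x}$,
$$
g_j^2\leq\sum_x\epsilon^{-2x}n_{j,x}\Big(1+2\sum_{x'<x}\epsilon^{x-x'}\Big)\leq\frac{1+\epsilon}{1-\epsilon}\sum_x\epsilon^{-2x}n_{j,x}.
$$
Thus the left side of (6.1) is at least ${\rm Var}(\sum_jg_j)\geq0$.

If $\eta\leq1/m$, split the outer mode of the EPR state into $m$ equal parts and send each through a loss channel of transmissivity $m\eta$. This is an $m$-extension of $\rho$, so Lemma D.1 gives network locality.

Now let $\eta>1/m$. Choose $\epsilon$ so small that
\begin{equation}
(1-\epsilon)\,\eta m^2e^{-2\epsilon^2}>m\,\frac{1+\epsilon}{1-\epsilon}.\tag{F1}
\end{equation}
By truncating a squeezed vacuum state, choose a unit vector $|\phi\rangle=\sum_{l\leq l_0}c_l|l\rangle$ with real coefficients and $\|\hat q\phi\|^2\leq\epsilon$. For $k>l_0$, let $|D_l\rangle$ be the Dicke state: the normalized uniform superposition of the $k$-mode Fock states with one photon in each of $l$ modes and none in the others. The hub projects onto the vector proportional to $\sum_lc_l(\tanh r)^{-l}|D_l\rangle$. The EPR state is proportional to $\sum_n\tanh^n r\,|n,n\rangle$, so the projection succeeds with positive probability. It leaves the outer modes, before the loss, in the state $|\Psi\rangle=\sum_lc_l|D_l\rangle$.

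Represent $g_j$ by an operator on the mode before the loss, and let $G_j$ be its compression to ${\rm span}\{|0\rangle,|1\rangle\}$. Loss multiplies $|1\rangle\langle0|$ by $\sqrt\eta$, and $\langle0|(I-|\alpha\rangle\langle\alpha|)|1\rangle=-\alpha e^{-\alpha^2}$ for real $\alpha$. Hence
$$
G_j=\beta_0I+\beta_1|1\rangle\langle1|+\gamma\,\mathsf X_j,\qquad \mathsf X_j=|0\rangle\langle1|+|1\rangle\langle0|,\qquad \gamma=-\sqrt\eta\sum_{x=1}^me^{-\epsilon^{2x}},
$$
with real $\beta_0,\beta_1$ that do not depend on $k$. The first sum in (6.1) equals ${\rm Var}_\Psi(\sum_jG_j)-\sum_j{\rm Var}_\Psi(G_j)$.

Let $k\to\infty$. The one-mode marginals of $\Psi$ tend to the vacuum. So ${\rm Var}_\Psi(G_j)\to\gamma^2$ and $\langle n_{j,x}\rangle\to1-e^{-\epsilon^{2x}}\leq\epsilon^{2x}$. The total photon number in $\Psi$ is at most $l_0$, and
$$
\sum_j\mathsf X_j|D_l\rangle=\sqrt{(l+1)(k-l)}\,|D_{l+1}\rangle+\sqrt{l(k-l+1)}\,|D_{l-1}\rangle .
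$$
Therefore $\limsup k^{-1}{\rm Var}_\Psi(\sum_jG_j)\leq\gamma^2\|\hat q\phi\|^2\leq\epsilon\gamma^2$. The left side of (6.1), divided by $k$, thus has upper limit at most
$$
-(1-\epsilon)\gamma^2+m\,\frac{1+\epsilon}{1-\epsilon}.
$$
This is negative by (F1), since $\gamma^2\geq\eta m^2e^{-2\epsilon^2}$.\hfill$\Box$

\end{document}
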